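\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title[The Spectral Flow Isomorphism Theorem]{A short proof of the
Spectral Flow Isomorphism Theorem for multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\Ff}{\mathit{Fred}_{SA,\infty}}
\newcommand{\ProI}{\mathit{Proj}_{\infty}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\Sf}{\mathit{Sf}}
\newcommand{\sfl}{\mathit{sf}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

The spectral flow of a path of self-adjoint Fredholm operators on a Hilbert
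space is a signed count of the eigenvalues that cross zero.  By the work of
Atiyah--Singer \cite{AS} and Atiyah--Patodi--Singer \cite{APS}, it identifies
the fundamental group of the nontrivial component of these operators with
$\mathbb{Z}$.  Versions with values in K theory were developed by Dai--Zhang
\cite{DZ}, Wu, Leichtnam--Piazza \cite{LP} and Wahl \cite{Wahl}, and recently,
for real Hilbert modules, by Bourne--Carey--van den Dungen--Rennie \cite{BCDR}.

Ng, Sutradhar and Wang \cite{NSW} used essential codimension to define
spectral flow in the multiplier algebra $\Mul(\B)$ of any separable stable
C*-algebra $\B$, including those without nonzero projections.  Let $\Ff$ be
the space of self-adjoint Fredholm elements of $\Mul(\B)$ whose positive and
negative spectral projections in the corona algebra are both equivalent to
$1$.  Their Spectral Flow Isomorphism Theorem (\cite{NSW} Theorem 5.10) states
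that, for every invertible $X \in \Ff$, spectral flow induces an isomorphism
$$\pi_1(\Ff, X) \cong K_0(\B).$$
Their proof, which builds on work of Perera \cite{Perera}, first constructs an
auxiliary isomorphism from a chain of homotopy equivalences.  This takes two
Hurewicz fibrations, Whitehead's theorem, $K_1$-injectivity of corona algebras
and the index map.  The auxiliary isomorphism is then compared with spectral
flow, using a second picture of KK theory.  One could replace parts of the
first step by Bott periodicity and the nonstable K theory of corona algebras
(e.g., \cite{ThomsenNonstable}), but the work would then lie in those results,
and the comparison would still be needed.

In this paper we prove the theorem directly, for every $\sigma$-unital stable
$\B$, without any of these tools.  Given a loop at $X$, lift its positive
spectral projections from the corona algebra to a path of projections in
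$\Mul(\B)$, starting at the positive spectral projection $P$ of $X$.  The path
ends at a projection $Q \in P + \B$, and the spectral flow is the essential
codimension $[Q:P]$.  By definition, $[Q:P] = 0$ means that there is a
\emph{strictly} continuous homotopy of pairs from $(Q,P)$ to $(P,P)$.  After
adding a trivial summand, we can conjugate this homotopy so that its second
entry is constant.  The first entry is then \emph{norm} continuous, because the
difference of the entries is.  This allows us to close up the lifted path to a
loop of projections in $\Mul(\B)$, and Kuiper's theorem contracts that loop.

Several ingredients come from earlier work.  The passage to projections in the
quotient appears in \cite{AS}, \cite{Perera} and \cite{NSW}.  For a Hilbert
space, the Grassmannian spaces below and the map to the Grassmannian of the
Calkin algebra are classical (e.g., see \cite{AM}).  Computing spectral flow
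from a single path of projections is the method of spectral sections
(\cite{DZ}, \cite{LP}, \cite{NSW}).  The shrinking isometries in Section
\ref{sec:Gr} are those of Dixmier--Douady \cite{DD}.  Our key step,
Proposition \ref{prop:Key}, is a very special case of existence and uniqueness
in KK theory (see \cite{DE}, \cite{Lee}, \cite{LN} and, for the general
uniqueness theorem, \cite{Szabo}), where straightening a homotopy by
absorption is a familiar device (cf.\ \cite{ThomsenAbsorbing}).  We do not use
those theorems.  Our contribution is to observe that this case has a short
direct proof, and that it replaces both the auxiliary isomorphism and the
comparison.

Sections \ref{sec:Def} and \ref{sec:Prop} recall the definition of spectral
flow and prove its basic properties.  Section \ref{sec:Gr} contains the key
step.  In Section \ref{sec:Iso} we prove the theorem (Theorem \ref{thm:Main}),
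and also recover the classifying space theorem and the axiomatization of
\cite{NSW}.  The Appendix proves two standard facts about projections.

No result of \cite{NSW} is assumed.  Apart from basic C*-algebra theory and the
construction of the group in which spectral flow takes its values, we quote
only the following form of Kuiper's theorem, which is also an input in
\cite{NSW}.

\begin{thm}[\cite{Mingo}, \cite{CH}; see \cite{WO} Theorem 16.8]
\label{thm:Kuiper}
If $\B$ is a $\sigma$-unital stable C*-algebra, then the unitary group
$U(\Mul(\B))$ is contractible in the norm topology.
\end{thm}

\section{The definition of spectral flow} \label{sec:Def}

\textbf{Throughout, $\B$ is a nonzero $\sigma$-unital stable C*-algebra.  Paths
and spaces of operators carry the norm topology, unless the strict topology is
named.}

Let $\pi : \Mul(\B) \rightarrow \C(\B) =_{df} \Mul(\B)/\B$ be the quotient map,
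and let $\sim$ denote Murray--von Neumann equivalence.  For a self-adjoint
invertible element $a$ of a unital C*-algebra, put
$$\chi(a) =_{df} 1_{\geq 0}(a) = \tfrac{1}{2}(1 + a|a|^{-1}).$$
The map $\chi$ is continuous and commutes with unital *-homomorphisms.  For a
projection $p$, we have $\chi(a) = p$ exactly when $a$ commutes with $p$ and
$(2p-1)a$ is positive and invertible.  Hence
\begin{equation} \label{equ:Convex}
\chi^{-1}(p) \text{ is convex and contains } 2p-1.
\end{equation}
An element $A \in \Mul(\B)$ is \emph{Fredholm} if $\pi(A)$ is invertible, and
$$\Ff =_{df} \{ A = A^* \text{ Fredholm} :
\chi(\pi(A)) \sim 1 \sim 1 - \chi(\pi(A)) \}.$$

\subsection{Essential codimension}

By a \emph{pair} we mean a pair $(P,Q)$ of projections in $\Mul(\B)$ with
$P - Q \in \B$.  A \emph{homotopy of pairs} is a family of pairs
$\{ (P_t, Q_t) \}_{t \in [0,1]}$ in which $P_t$ and $Q_t$ are strictly
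continuous and $P_t - Q_t$ is norm continuous.  The \emph{essential
codimension} $[P:Q]$ is the homotopy class of $(P,Q)$ (\cite{Lee}, \cite{NSW}).

These classes form the abelian group $KK_h(\mathbb{C}, \B)$ (\cite{JT} Section
4.1).  Its zero and its addition are given by
\begin{equation} \label{equ:Group}
[P:P] = 0, \qquad [P:Q] + [P':Q'] = [P \oplus P' : Q \oplus Q'],
\end{equation}
where $x \oplus y =_{df} SxS^* + TyT^*$ for any isometries $S, T \in \Mul(\B)$
with $SS^* + TT^* = 1$.  This group is canonically isomorphic to $K_0(\B)$, and
as in \cite{NSW} we denote it by $K_0(\B)$.  Our proofs use only its
description by pairs.

For a unitary $U \in \Mul(\B)$ and pairs $(P,Q)$ and $(Q,R)$, we have
\begin{equation} \label{equ:Rules}
[UPU^* : UQU^*] = [P:Q], \qquad [P:Q] + [Q:R] = [P:R].
\end{equation}
For the first rule, join $U$ to $1$ by Theorem \ref{thm:Kuiper}.  For the
second, conjugate the first entry of $(P \oplus Q, Q \oplus R)$ by scalar
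$2 \times 2$ rotation matrices.  Since these commute with $Q \oplus Q$, this is
a homotopy of pairs, and it ends at $(Q \oplus P, Q \oplus R)$.

\subsection{Spectral flow and lifting projections}

Call a path $A = \{ A_t \}_{t \in [0,1]}$ of self-adjoint Fredholm elements of
$\Mul(\B)$ \emph{admissible} if $A_0$ and $A_1$ are invertible.  The following
is the definition in \cite{NSW} Section 2, with the same sign convention.

\begin{df} \label{df:Sf}
Let $A$ be admissible.  Choose $0 = t_0 < \dots < t_n = 1$ and, for
$0 \leq j < n$, a path $\{ Y^j_t \}_{t \in [t_j, t_{j+1}]}$ of self-adjoint
invertibles with $Y^j_t - A_t \in \B$.  Put $P^j_t =_{df} \chi(Y^j_t)$.  The
\emph{spectral flow} of $A$ is
$$\Sf(A) =_{df} [\chi(A_0) : P^0_0]
+ \sum_{j=1}^{n-1} [P^{j-1}_{t_j} : P^j_{t_j}]
+ [P^{n-1}_1 : \chi(A_1)] \in K_0(\B).$$
\end{df}

A \emph{lift} of $A$ is a path $\{ P_t \}_{t \in [0,1]}$ of projections in
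$\Mul(\B)$ such that
$$P_0 = \chi(A_0) \quad \text{and} \quad
\pi(P_t) = \chi(\pi(A_t)) \text{ for all } t.$$
By Lemma \ref{lem:Lift}, every admissible path has a lift, and we may take it
of the form $U_t P_0 U_t^*$ for a path of unitaries with $U_0 = 1$.

\begin{prop} \label{prop:Formula}
The choices in Definition \ref{df:Sf} can be made.  For all such choices and
every lift $\{ P_t \}$ of $A$,
\begin{equation} \label{equ:Formula}
\Sf(A) = [P_1 : \chi(A_1)].
\end{equation}
In particular, $\Sf(A)$ is well-defined.
\end{prop}

\begin{proof}
Choose $\delta > 0$ with $|\pi(A_t)| \geq \delta$ for all $t$, and let
$G_t =_{df} \max(|A_t|, \delta)^{1/2}$.  Then $G_t (2P_t - 1) G_t$ is a
self-adjoint invertible with image $\pi(A_t)$, so it is a valid choice with
$n = 1$.

For any choice, $c_j =_{df} [P_t : P^j_t]$ is independent of
$t \in [t_j, t_{j+1}]$.  By (\ref{equ:Rules}), the sum in Definition
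\ref{df:Sf} is
\[
c_0 + \sum_{j=1}^{n-1} (c_j - c_{j-1}) + ([P_1 : \chi(A_1)] - c_{n-1})
= [P_1 : \chi(A_1)]. \qedhere
\]
\end{proof}

\section{Basic properties of spectral flow} \label{sec:Prop}

We write $A * A'$ for the concatenation of paths, with $A$ traversed first.

\begin{prop} \label{prop:Axioms}
Spectral flow has the following properties.
\begin{enumerate}
\item (Homotopy) It is invariant under homotopies through admissible paths.
\item (Concatenation) $\Sf(A * A') = \Sf(A) + \Sf(A')$ for admissible $A$ and
$A'$ with $A_1 = A'_0$.
\item (Normalization) For a pair $(P,Q)$, the line segment from $2P-1$ to
$2Q-1$ has spectral flow $[P:Q]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\{ A_{s,t} \}$ be continuous in $(s,t) \in [0,1]^2$ and admissible for
each $s$.  Lemma \ref{lem:Lift}, applied to
$C([0,1], \Mul(\B)) \rightarrow C([0,1], \C(\B))$ with initial projection
$s \mapsto \chi(A_{s,0})$, gives lifts $P_{s,t}$ which are continuous in
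$(s,t)$.  Then $s \mapsto (P_{s,1}, \chi(A_{s,1}))$ is a homotopy of pairs, and
(\ref{equ:Formula}) applies.

(2) Use Definition \ref{df:Sf} with the two partitions placed end to end.  By
(\ref{equ:Rules}), the last term for $A$ and the first term for $A'$ add up to
the term for $A * A'$ at the junction.

(3) The constant path $P$ is a lift.
\end{proof}

\section{Two Grassmannian spaces} \label{sec:Gr}

For a unital C*-algebra $\D$, let $\ProI(\D)$ be the space of projections
$p \in \D$ with $p \sim 1 \sim 1-p$.  Any two of these are unitarily
equivalent.  Put $\Gr =_{df} \ProI(\Mul(\B))$, and for $P \in \Gr$ put
$$\Gr_P =_{df} \{ Q \in P + \B : Q \text{ is a projection} \}.$$
By Lemma \ref{lem:Absorb}, a projection $Q \in \Mul(\B)$ lies in $\Gr$ as soon
as $\pi(Q) \in \ProI(\C(\B))$.  In particular $\Gr_P \subseteq \Gr$, and
$\chi(X) \in \Gr$ for every invertible $X \in \Ff$.

\begin{lem} \label{lem:SimplyConnected}
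Let $\D$ be a unital C*-algebra with $U(\D)$ contractible.  Then $\ProI(\D)$, if
nonempty, is path-connected and simply connected.  In particular, this holds
for $\Gr$.
\end{lem}

\begin{proof}
The path-connected group $U(\D)$ acts transitively, so $\ProI(\D)$ is
path-connected.  By Lemma \ref{lem:Lift} for the identity map of $\D$, any loop
at $p$ has the form $u_t p u_t^*$, where $u_0 = 1$ and $u_1$ commutes with $p$.
The unitaries commuting with $p$ form the group
$$U(p\D p) \times U((1-p)\D(1-p)) \cong U(\D) \times U(\D),$$
so there is a path $v_t$ from $1$ to $u_1$ in this group.  Our loop is the image
of the null-homotopic loop $u_t v_t^*$ under $u \mapsto upu^*$.
\end{proof}

We now come to the key step.

\begin{prop} \label{prop:Key}
Let $P \in \Gr$.
\begin{enumerate}
\item Every element of $K_0(\B)$ equals $[Q:P]$ for some $Q \in \Gr_P$.
\item If $Q \in \Gr_P$ and $[Q:P] = 0$, then $Q$ is joined to $P$ by a norm
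continuous path in $\Gr_P$.
\end{enumerate}
\end{prop}

\begin{proof}
By stability, write $\B = \B_0 \otimes M_2 \otimes \K(L^2[0,1])$.  The
projection $1 \otimes e_{11} \otimes 1$ lies in $\Gr$, so after conjugating by a
unitary we may assume that it is $P$.  Operators on $L^2[0,1]$ are then
multipliers of $\B$ which commute with $P$.  For
$\frac{1}{2} \leq \lambda \leq 1$, let $S_\lambda$ be the isometry of $L^2[0,1]$
onto $L^2[0,\lambda]$ given by
$$(S_\lambda f)(x) =_{df} \lambda^{-1/2} f(x/\lambda)
\qquad (0 \leq x \leq \lambda).$$
Form $\oplus$ using $S =_{df} S_{1/2}$ and an isometry $T$ of $L^2[0,1]$ onto
$L^2[\frac{1}{2},1]$.  Then $P \oplus P = P$.

For any projection $R \in \Mul(\B)$,
$$R \oplus P \geq TPT^* \sim 1 \quad \text{and} \quad
1 - (R \oplus P) \geq T(1-P)T^* \sim 1.$$
So $R \oplus P \in \Gr$ by Lemma \ref{lem:Absorb}, and there is a unitary $U$
with
\begin{equation} \label{equ:Straighten}
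U (R \oplus P) U^* = P.
\end{equation}
The same argument applies in the multiplier algebra of the stable algebra
$C([0,1], \B)$, which consists of the strictly continuous paths in $\Mul(\B)$
(\cite{APT}).  So for a strictly continuous path of projections $R_t$, there is
a strictly continuous path of unitaries $U_t$ satisfying (\ref{equ:Straighten})
at each $t$.

(1) Given a pair $(Q', R)$, take $U$ as in (\ref{equ:Straighten}) and put
$Q =_{df} U(Q' \oplus P)U^*$.  Then $Q \in \Gr_P$, and by (\ref{equ:Rules}) and
(\ref{equ:Group}),
$$[Q:P] = [Q' \oplus P : R \oplus P] = [Q' : R].$$

(2) First, the projections
$$S_\lambda Q S_\lambda^* + (1 - S_\lambda S_\lambda^*)P
= P + S_\lambda (Q - P) S_\lambda^*$$
join $Q$ to $Q \oplus P$ in $\Gr_P$, as $\lambda$ goes from $1$ to
$\frac{1}{2}$.  This path is norm continuous: since $S_\lambda$ is strongly
continuous, $S_\lambda b S_\lambda^*$ is norm continuous for elementary tensors
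$b \in \B$, and hence for all $b \in \B$.

Next, since $[Q:P] = [P:P]$, there is a homotopy of pairs $(Q_t, R_t)$ from
$(Q,P)$ to $(P,P)$.  Take $U_t$ as above.  Since $R_0 \oplus P = P$, the unitary
$U_0$ commutes with $P$.  Replacing $U_t$ by $U_0^* U_t$, we may therefore
assume that $U_0 = 1$.  Then the projections
$$U_t (Q_t \oplus P) U_t^* = P + U_t S (Q_t - R_t) S^* U_t^*$$
join $Q \oplus P$ to $P$ in $\Gr_P$.  This path is norm continuous because
$t \mapsto Q_t - R_t$ lies in $C([0,1], \B)$, and $t \mapsto U_t S$ is a
multiplier of that algebra.
\end{proof}

\section{The Spectral Flow Isomorphism Theorem and the axiomatization}
\label{sec:Iso}

\subsection{The Spectral Flow Isomorphism Theorem}

\begin{thm} \label{thm:Main}
Let $\B$ be a nonzero $\sigma$-unital stable C*-algebra, and let $X \in \Ff$ be
invertible.  Then spectral flow induces a group isomorphism
$$\Sf_* : \pi_1(\Ff, X) \rightarrow K_0(\B).$$
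\end{thm}

\begin{proof}
By Proposition \ref{prop:Axioms}, $\Sf_*$ is a well-defined homomorphism.  Put
$P =_{df} \chi(X) \in \Gr$, and note that $R \mapsto 2R - 1$ maps $\Gr$ into
$\Ff$.

\emph{Surjectivity:}  By Proposition \ref{prop:Key} (1), write a given class as
$[Q:P]$ with $Q \in \Gr_P \subseteq \Gr$.  By Lemma \ref{lem:SimplyConnected},
choose a path $P_t$ in $\Gr$ from $P$ to $Q$.  Go along the segment from $X$ to
$2P-1$, then along $2P_t - 1$, and then along the segment from $2Q-1$ to $X$.
By (\ref{equ:Convex}) in $\C(\B)$, this is a loop in $\Ff$, and $\chi \circ \pi$
is constant on the two segments.  So the path which stays at $P$, follows $P_t$
and then stays at $Q$ is a lift.  By (\ref{equ:Formula}), the loop has spectral
flow $[Q:P]$.

\emph{Injectivity:}  Let $A$ be a loop at $X$ with $\Sf(A) = 0$, and let
$\{ P_t \}_{t \in [0,1]}$ be a lift of $A$ in $\Gr$.  Then $P_1 \in \Gr_P$, and
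$[P_1 : P] = 0$ by (\ref{equ:Formula}).  By Proposition \ref{prop:Key} (2), we
can continue $P_t$ inside $\Gr_P$ for $t \in [1,2]$, so that $P_2 = P$.  Put
$A_t =_{df} X$ for $t \in [1,2]$, which does not change the class of $A$.  Now
$\pi(P_t) = \chi(\pi(A_t))$ for all $t \in [0,2]$.  Hence, by
(\ref{equ:Convex}),
$$(1-s) A_t + s(2P_t - 1) \qquad (s \in [0,1], \ t \in [0,2])$$
is a free homotopy of loops in $\Ff$ from $A$ to $\{ 2P_t - 1 \}$.  The latter
loop is null-homotopic, by Lemma \ref{lem:SimplyConnected}.  So $A$ extends over
the disc, and its class in $\pi_1(\Ff, X)$ is trivial.
\end{proof}

\begin{rmk}
The comparison $\Sf_* = -\mathit{PSf}$ with the auxiliary isomorphism
(\cite{NSW} Theorem 5.7) can also be read off from (\ref{equ:Formula}).  Let $A$
be a loop at $2P-1$ with lift $U_t P U_t^*$, where $U_0 = 1$, and put
$Q =_{df} U_1 P U_1^*$.  The map $\mathit{PSf}$ assigns to $A$ the Fredholm
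index of $P U_1^* P = U_1^* Q P$ on $P\B$.  This is the index of
$QP : P\B \rightarrow Q\B$.  Under the usual identification of the two pictures
of $K_0(\B)$ (\cite{LeeHomotopy} Lemma 2.4), it equals $[P:Q] = -\Sf(A)$.
\end{rmk}

The same proof works with parameters.  This gives the classifying space theorem
at the end of \cite{NSW} Section 4.

\begin{thm}
Let $\B$ and $X$ be as in Theorem \ref{thm:Main}, and let $K$ be a nonempty
compact Hausdorff space.  Then spectral flow induces a group isomorphism,
natural in $K$,
$$[K, \Omega_X \Ff] \cong K_0(C(K) \otimes \B).$$
\end{thm}

\begin{proof}
The left side is $\pi_1(C(K, \Ff), X)$.  The algebra $\B_K =_{df} C(K, \B)$ is
$\sigma$-unital and stable, and $\D =_{df} C(K, \Mul(\B))$ is a unital
subalgebra of $\Mul(\B_K)$ with $\D/\B_K = C(K, \C(\B))$.  So a loop at $X$ in
$C(K, \Ff)$ is an admissible path in $\Mul(\B_K)$, and spectral flow gives a
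homomorphism into $K_0(\B_K)$.

Let $P$ be the constant function $\chi(X)$, and form $\Gr_P$ using $\B_K$.  We
have the following.
\begin{enumerate}
\item $\ProI(\D)$ is path-connected and simply connected, by Lemma
\ref{lem:SimplyConnected}, since $U(\D) = C(K, U(\Mul(\B)))$ is contractible.
\item $\Gr_P \subseteq P + \B_K \subseteq \D$, and so
$\Gr_P \subseteq \ProI(\D)$ by the last part of Lemma \ref{lem:Absorb}.
\item Every loop at $X$ has a lift in $\ProI(\D)$, by Lemma \ref{lem:Lift} for
$\D \rightarrow \D/\B_K$.
\end{enumerate}
Also, $R \mapsto 2R - 1$ maps $\ProI(\D)$ into $C(K, \Ff)$.  These are the only
facts about $\Gr$ used in the proof of Theorem \ref{thm:Main}.  That proof
therefore applies with $\B_K$, $C(K, \Ff)$ and $\ProI(\D)$ in place of $\B$,
$\Ff$ and $\Gr$.  Naturality follows from (\ref{equ:Formula}), since lifts pull
back to lifts.
\end{proof}

\subsection{Axiomatization}

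In \cite{NSW} Theorem 5.15, following \cite{Lesch} Theorem 5.4, the
axiomatization is deduced from the isomorphism theorem.  It also follows
directly from (\ref{equ:Formula}), for one algebra $\B$ at a time.

\begin{thm}
Let $\sfl$ be a $K_0(\B)$-valued map on the admissible paths in $\Ff$.  Suppose
that it has the three properties in Proposition \ref{prop:Axioms}, the last one
for $P \in \Gr$.  Then $\sfl = \Sf$.
\end{thm}

\begin{proof}
By Concatenation, $\sfl$ vanishes on constant paths.  By Homotopy, it then
vanishes on all paths of invertibles.  Let $A$ be an admissible path in $\Ff$
with lift $\{ P_t \}$.  Let $A'$ be $A$ followed by the constant path $A_1$.  Let
$A''$ be $\{ 2P_t - 1 \}$ followed by the segment from $2P_1 - 1$ to
$2\chi(A_1) - 1$.  Then $\chi(\pi(A'_t)) = \chi(\pi(A''_t))$ for all $t$, and
$\chi(A'_t) = \chi(A''_t)$ at both endpoints.  By (\ref{equ:Convex}), the linear
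homotopy from $A'$ to $A''$ consists of admissible paths in $\Ff$.  Hence
\[
\sfl(A) = \sfl(A') = \sfl(A'') = [P_1 : \chi(A_1)] = \Sf(A). \qedhere
\]
\end{proof}

\section{Appendix: Two elementary facts about projections}

Both lemmas are standard (cf.\ \cite{WO} Corollary 4.3.3, Proposition 5.2.6 and
Lemma 16.2), and versions of both appear in \cite{NSW}.  The second is an
Eilenberg swindle.  We include the proofs for completeness.

\begin{lem} \label{lem:Lift}
Let $\phi : \D \rightarrow \E$ be a surjective *-homomorphism of unital
C*-algebras.  Let $\{ p_t \}_{t \in [0,1]}$ be a path of projections in $\E$, and
let $P \in \D$ be a projection with $\phi(P) = p_0$.  Then there is a path of
unitaries $U_t \in \D$ with $U_0 = 1$ and $\phi(U_t P U_t^*) = p_t$ for all $t$.
\end{lem}

\begin{proof}
Choose a partition of $[0,1]$ so fine that, on each cell $[r, r']$,
$$z_t =_{df} p_t p_r + (1-p_t)(1-p_r) = 1 + (p_t - p_r)(2p_r - 1)$$
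is invertible and the unitary $u_t =_{df} z_t |z_t|^{-1}$ satisfies
$\| u_t - 1 \| < 1$.  Since $z_t p_r = p_t z_t$, we have $u_t p_r u_t^* = p_t$.
The map $C([r,r'], \D) \rightarrow C([r,r'], \E)$ is onto, so $-i \log u_t$ is
the image of a self-adjoint path $H_t$ in $\D$.  Since $u_r = 1$, we may
subtract $H_r$ and assume that $H_r = 0$.  Starting from $U_0 = 1$, define
$U_t =_{df} e^{iH_t} U_r$ on each cell in turn.
\end{proof}

\begin{lem} \label{lem:Absorb}
Let $P \in \Mul(\B)$ be a projection such that $V^* P V - 1 \in \B$ for some
$V \in \Mul(\B)$.  Then $P \sim 1$.

For compact Hausdorff $K$, the same holds with $C(K, \Mul(\B))$ and $C(K, \B)$
in place of $\Mul(\B)$ and $\B$.
\end{lem}

\begin{proof}
By stability, choose isometries $s_1, s_2, \dots$ in $\Mul(\B)$ with
$\sum_n s_n s_n^* = 1$ strictly.  Then $\| b s_n \| \rightarrow 0$ for
$b \in \B$.  So after replacing $V$ by $V s_n$ for a large $n$, we may assume
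that $V^* P V$ is invertible.  Then $Y =_{df} PV(V^*PV)^{-1/2}$ is an isometry
with $YY^* \leq P$.  Put $R =_{df} P - YY^*$.  The strictly convergent sum
$$W =_{df} \sum_{n \geq 1} \big( s_{n+1} R s_n^* + s_n (1-R) s_n^* \big)$$
satisfies $W^* W = 1$ and $WW^* = 1 - s_1 R s_1^*$.  Hence
$$1 = WW^* + s_1 R s_1^* \sim YY^* + R = P.$$
For the last statement, use the same $s_n$ as constant functions on $K$.  Since
$W$ is a $2$-Lipschitz function of $R$, all the elements above then lie in
$C(K, \Mul(\B))$.
\end{proof}

\end{document}
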